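\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Area}{Area}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}

\title[The Dehn function of $T$]{A short proof that Thompson's group $T$\\ has quadratic Dehn function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Migliorini's theorem that Thompson's group $T$ and the Higman--Thompson groups $T_n$ have quadratic Dehn function. The same proof covers all the groups $T_{n,r}$.
\end{abstract}

\maketitle

\section{Introduction}

Thompson's groups $F<T<V$ are finitely presented groups of homeomorphisms of the interval, the circle and the Cantor set respectively. They have been a source of examples in group theory since the 1960s; the standard introduction is \cite{CFP}.

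The Dehn function of a finitely presented group measures the area needed to fill a loop of given length in its Cayley complex. For $F$, a series of improving estimates ended with Guba's theorem that it is quadratic \cite{Guba}, which Zhang extended to the $n$-ary analogues $F_n$ \cite{Zhang}. For $T$, Guba found a polynomial upper bound of degree seven \cite{GubaFTV}, and Wang, Zheng and Zhang lowered the degree to five (see \cite{Migliorini} for this history). The sharp result is due to Migliorini.

\begin{maintheorem}[\cite{Migliorini}]\label{thm-t}
Thompson's group $T$ has quadratic Dehn function.
\end{maintheorem}

The group $T=T_{2,1}$ belongs to the family of Higman--Thompson groups $T_{n,r}$ \cite{Brown}. Migliorini also proved the theorem for $T_n=T_{n,1}$, and suggested that it should hold for every $r$. We give a single short argument for the whole family.

\begin{maintheorem}\label{thm-tnr}
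For all $n\geq 2$ and $r\geq 1$, the group $T_{n,r}$ has quadratic Dehn function.
\end{maintheorem}

As in \cite{Migliorini}, the theorems of Guba and Zhang are the starting point, and the task is to pass from the interval to the circle. There this is done with normal forms for $F_n$ and $T_n$, which rest on tree diagram estimates for the word metric and on several theorems about distortion. We replace all of these with one elementary construction.

\subsection{Strategy of the proof}

We work in the $1$-skeleton of the Stein--Farley complex \cite{Stein,Farley}, whose vertices are decompositions of the circle into parametrized arcs. Call a path \emph{pinned} at a point $x$ if all its vertices cut the circle at $x$. A pinned loop lies in a copy of the corresponding graph for $F$, so it has quadratic area.

For every $x$ we define a retraction $\pi_x$ that pins any path at $x$, does not increase its length, and keeps the pins that it already had. One retraction divides a loop made of two pinned paths into two pinned loops, and one more deals with loops made of three pinned paths. Repeated halving reduces an arbitrary loop to this last case.

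Halving is a standard device, see \cite{GerstenShort,CarterForester}. Migliorini uses it too, and the order of our reductions, from triangles to bigons to loops in $F$, is his. The map $\pi_x$ is an analogue of the projection of Sleator, Tarjan and Thurston onto the triangulations of a polygon that contain a given diagonal \cite{STT}; see also \cite{DisarloParlier}. Kodama \cite{Kodama} has recently shown that $T$ quasi-retracts onto $F$, and $F$ onto $F\times F$, so for $T$ the existence of a coarse retraction is known. We do not use his results. A single retraction bounds the Dehn function of $T$ only from below; our upper bound comes from combining the retractions at different points.

\subsection{Structure of the paper}

Section~\ref{sec-prelim} states the results that we quote and introduces the graph. We construct the retractions in Section~\ref{sec-retraction}, and in Section~\ref{sec-dehn} we prove Theorem~\ref{thm-tnr}, which contains Theorem~\ref{thm-t}. Section~\ref{sec-remarks} collects two remarks. A reader interested only in $T$ may take $n=2$ and $r=1$ throughout.

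\section{Preliminaries}\label{sec-prelim}

We write $f\preccurlyeq g$ if $f(N)\leq Cg(CN+C)+CN+C$ for some constant $C$ and all $N$. Dehn functions are considered up to the equivalence $f\preccurlyeq g\preccurlyeq f$.

Paths in a graph are edge paths. We denote the length of $\gamma$ by $|\gamma|$ and its reverse by $\gamma^{-1}$, and we concatenate from left to right. Given a graph $\Delta$, let $\Delta[\ell]$ be the complex obtained by attaching a disc along every loop of length at most $\ell$. The \emph{area} of a loop is the least number of discs in a van Kampen diagram for it, and the Dehn function of $\Delta[\ell]$ sends $N$ to the largest area of a loop of length at most $N$. Area is invariant under reversal and cyclic permutation. If $\alpha\beta$ is a loop and $\alpha'$ has the same initial and final vertices as $\alpha$, then
\begin{equation}\label{eq-replace}
\Area(\alpha\beta)\leq\Area(\alpha\alpha'^{-1})+\Area(\alpha'\beta).
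\end{equation}

We use the \v Svarc--Milnor lemma and the quasi-isometry invariance of Dehn functions in the following standard form; see \cite[Chapter I.8]{BH} and \cite{Alonso}.

\begin{theorem}\label{thm-model}
Let a finitely presented group $H$ act on a connected, locally finite graph $\Delta$, with finite vertex stabilizers and finitely many orbits of vertices. For all sufficiently large $\ell$, the complex $\Delta[\ell]$ is simply connected and its Dehn function is equivalent to that of $H$.
\end{theorem}

Fix $n\geq2$ and $r\geq1$. Let $S=\RR/r\ZZ$, and let $D\subset S$ be the image of $\ZZ[1/n]$. A continuous map from $[0,1]$ or $S$ to $S$ is \emph{$n$-adic} if finitely many points of $\ZZ[1/n]$ divide its domain into pieces on which it has the form $s\mapsto n^js+b$, with $j\in\ZZ$ and $b\in\ZZ[1/n]$. The group $T_{n,r}$ consists of the $n$-adic homeomorphisms of $S$, and $F_{n,r}$ is the stabilizer of $0$. Both groups are finitely presented, and $F_{n,r}$ is isomorphic to $F_n=F_{n,1}$ \cite[Section 4]{Brown}.

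\begin{theorem}[Guba \cite{Guba} for $n=2$, Zhang \cite{Zhang} for $n>2$]\label{thm-f}
The group $F_n$, and hence $F_{n,r}$, has quadratic Dehn function.
\end{theorem}

A \emph{tile} is an $n$-adic map $t\colon[0,1]\to S$ that is injective on $[0,1)$. Its \emph{interior} is the arc $t((0,1))$. A \emph{tiling} is a finite set $v$ of tiles such that the arcs $t([0,1))$, for $t\in v$, partition $S$. The points $t(0)\in D$ are the \emph{cut points} of $v$.

To \emph{split} a tile $t$ is to replace it with the $n$ tiles
\[
t_i(s)=t\Bigl(\frac{i+s}{n}\Bigr),\qquad i=0,\dots,n-1.
\]
Conversely, any $n$ distinct consecutive tiles $t_0,\dots,t_{n-1}$ of a tiling determine a tile $t$ by the same formula. To \emph{merge} them is to replace them with $t$. Tiles need not be affine, so merging puts no condition on their lengths.

Let $\Gamma$ be the graph whose vertices are the tilings, two being adjacent if they differ by one split. The group $T_{n,r}$ acts on it by composition. For $m\geq1$ and $x\in D$, we consider the following full subgraphs:
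\begin{itemize}
\item $\Gamma_m$, spanned by the tilings with at most $m(n-1)$ tiles;
\item $\Gamma^x$, spanned by the tilings that have $x$ as a cut point;
\item $\Gamma^x_m=\Gamma^x\cap\Gamma_m$.
\end{itemize}
The next lemma is well known; we include the proof.

\begin{lemma}\label{lem-action}
For all sufficiently large $m$, the actions of $T_{n,r}$ on $\Gamma_m$ and of $F_{n,r}$ on $\Gamma_m^0$ satisfy the hypotheses of Theorem~\ref{thm-model}.
\end{lemma}

\begin{proof}
A tiling with $k$ tiles has at most $2k$ neighbours. Given two such tilings, each of the $k$ bijections $t\mapsto t'$ that preserve the cyclic order is induced by exactly one element of $T_{n,r}$, obtained by gluing the maps $t'\circ t^{-1}$. If both tilings lie in $\Gamma^0$, one of these elements fixes $0$. This proves everything except connectedness.

After enough splits, every tile of a given tiling has the form $s\mapsto(a+s)/n^j$ with $a\in\ZZ$. Further splits make $j$ the same for all tiles and equal to any sufficiently large integer, and then the tiling depends only on $j$. Hence $\Gamma$ is connected. So is $\Gamma^0$, as splitting preserves cut points.

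Take a finite set of orbit representatives for the vertices of $\Gamma_1$, together with its translates by a finite generating set of $T_{n,r}$. For large $m$, all these vertices lie in one component of $\Gamma_m$. This component is invariant under the group, so it contains $\Gamma_1$. Every vertex of $\Gamma_m$ is joined to $\Gamma_1$ by merges, so $\Gamma_m$ is connected. The same argument applies to $F_{n,r}$ and $\Gamma_m^0$, if we always merge the first $n$ tiles after $0$.
\end{proof}

\section{A retraction onto $F$}\label{sec-retraction}

Making a point $x$ into a cut point may take many splits. We keep the number of tiles under control by merging the resulting pieces again, working outwards from $x$.

\begin{proposition}\label{prop-retraction}
For every $x\in D$ there is a map $\pi_x$ from the vertices of $\Gamma$ to those of $\Gamma^x$ such that:
\begin{enumerate}
\item[(a)] $\pi_xv=v$ if $v\in\Gamma^x$;
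\item[(b)] every cut point of $v$ is a cut point of $\pi_xv$;
\item[(c)] if $v\in\Gamma_m$, then $\pi_xv\in\Gamma_{m+1}$;
\item[(d)] if $v$ and $w$ are adjacent, then $\pi_xv$ and $\pi_xw$ are adjacent or equal.
\end{enumerate}
\end{proposition}

\begin{proof}
If $v\in\Gamma^x$, set $\pi_xv=v$. Otherwise $x=t(s)$ for a unique tile $t\in v$ and a unique $s\in(0,1)$. We call $t([0,s])$ and $t([s,1])$ the two \emph{sides} of $x$, and we obtain $\pi_xv$ from $v$ in two steps.
\begin{itemize}
\item Split the tile that has $x$ in its interior, and repeat until $x$ is a cut point. This terminates because $s\in\ZZ[1/n]$.
\item On each side of $x$, merge the $n$ tiles that come first starting from $x$, and repeat until that side has fewer than $n$ tiles.
\end{itemize}
Properties (a) and (b) are clear. Each side ends up with between $1$ and $n-1$ tiles. Every split or merge changes the number of tiles by $n-1$, so the total on the two sides is congruent to $1$ modulo $n-1$. Therefore \emph{$t$ has been replaced with exactly $n$ tiles}, which gives (c).

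For (d), let $w$ be obtained from $v$ by splitting a tile $t$. If $x$ is not in the interior of $t$, the construction does not touch $t$ or its pieces, so $\pi_xw$ is obtained from $\pi_xv$ by splitting $t$. If $x$ is one of the new cut points of $w$, then $\pi_xv=w=\pi_xw$.

In the remaining case, $x$ lies in the interior of one of the pieces $t_i$. The first step then produces the same tiling from $v$ as from $w$. On each side of $x$, the merges performed for $w$ are an initial segment of those performed for $v$: they follow the same rule, but are confined to $t_i$ instead of $t$. So $\pi_xv$ is obtained from $\pi_xw$ by merges. By the count above, $\pi_xw$ has exactly $n-1$ more tiles than $\pi_xv$, so there is exactly one merge.
\end{proof}

\begin{example}
Let $n=2$, $r=1$ and $x=\frac58$, and let $v$ consist of the single tile $s\mapsto s$. The first step gives affine tiles on $[0,\frac12]$, $[\frac12,\frac58]$, $[\frac58,\frac34]$ and $[\frac34,1]$. The second step merges the first two and the last two.
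\end{example}

We say that a path is \emph{pinned at $x$} if it lies in $\Gamma^x$, and \emph{pinned} if this holds for some $x\in D$. By (d), applying $\pi_x$ to the vertices of a path $\gamma$ and deleting consecutive repetitions gives a path $\pi_x\gamma$, with $|\pi_x\gamma|\leq|\gamma|$. It is pinned at $x$ and, by (b), at every point at which $\gamma$ is pinned.

\section{The Dehn function of $T_{n,r}$}\label{sec-dehn}

Fix $m$ so that Lemma~\ref{lem-action} holds for $m$ and $m+4$. We measure all areas in $\Gamma_{m+4}[\ell]$, where $\ell\geq4$ is large enough for Theorem~\ref{thm-model} to apply to both $\Gamma_{m+4}$ and $\Gamma^0_{m+4}$.

The rotation by $x\in D$ belongs to $T_{n,r}$ and sends $\Gamma^0_{m+4}$ to $\Gamma^x_{m+4}$. Hence Theorem~\ref{thm-f} gives a constant $C\geq1$ such that
\begin{equation}\label{eq-pinned}
\Area(\omega)\leq C|\omega|^2\qquad\text{for every pinned loop $\omega$ in $\Gamma_{m+4}$.}
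\end{equation}
We first extend this to bigons and triangles whose sides may be pinned at different points.

\begin{lemma}\label{lem-bigon}
If $\omega=\alpha\beta$ is a loop in $\Gamma_{m+3}$ and each of $\alpha,\beta$ is pinned, then $\Area(\omega)\leq5C|\omega|^2$.
\end{lemma}

\begin{proof}
Let $\beta$ be pinned at $y$, and put $\alpha'=\pi_y\alpha$, a path in $\Gamma_{m+4}$. The endpoints of $\alpha$ lie on $\beta$, so $\pi_y$ fixes them. The loop $\alpha\alpha'^{-1}$ is pinned wherever $\alpha$ is, and has length at most $2|\omega|$. The loop $\alpha'\beta$ is pinned at $y$, and has length at most $|\omega|$. Now apply \eqref{eq-replace} and \eqref{eq-pinned}.
\end{proof}

\begin{lemma}\label{lem-triangle}
If $\omega=\alpha\beta\gamma$ is a loop in $\Gamma_{m+2}$ and each of $\alpha,\beta,\gamma$ is pinned, then $\Area(\omega)\leq C'|\omega|^2$, where $C'=21C$.
\end{lemma}

\begin{proof}
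Let $\gamma$ be pinned at $z$, and put $\alpha'=\pi_z\alpha$ and $\beta'=\pi_z\beta$, which are paths in $\Gamma_{m+3}$. Since $\pi_z$ fixes the endpoints of $\alpha\beta$, inequality \eqref{eq-replace} and a cyclic permutation give
\[
\Area(\omega)\leq\Area\bigl((\alpha'^{-1}\alpha)(\beta\beta'^{-1})\bigr)+\Area(\alpha'\beta'\gamma).
\]
The first loop on the right consists of two pinned paths and has length at most $2|\omega|$, so its area is at most $20C|\omega|^2$ by Lemma~\ref{lem-bigon}. The second is pinned at $z$ and has length at most $|\omega|$, so its area is at most $C|\omega|^2$.
\end{proof}

Next we replace an arbitrary path with two pinned ones. Choose a cut point $p(v)$ of every tiling $v$. Given a path $\gamma$ from $v$ to $w$ in $\Gamma_m$, define
\[
\widehat\gamma=\alpha\beta,\qquad\text{where}\quad\alpha=\pi_{p(v)}\gamma\quad\text{and}\quad\beta=\pi_{p(w)}(\alpha^{-1}\gamma).
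\]
The path $\alpha$ runs from $v$ to $\pi_{p(v)}w$. Both $\pi_{p(v)}w$ and $w$ have $p(w)$ as a cut point, so $\beta$ runs from $\pi_{p(v)}w$ to $w$. Thus $\widehat\gamma$ is a path from $v$ to $w$ in $\Gamma_{m+2}$, of length at most $3|\gamma|$. Its first part is pinned at $p(v)$ and its second part at $p(w)$.

\begin{proposition}\label{prop-halving}
Every path $\gamma$ in $\Gamma_m$ satisfies $\Area(\gamma\widehat\gamma^{-1})\leq81C'|\gamma|^2$.
\end{proposition}

\begin{proof}
We use induction on $N=|\gamma|$. For $N=0$ the loop is constant. For $N=1$ it has length at most $4$, and so area at most $1$.

For $N\geq2$, write $\gamma=\gamma_1\gamma_2$ with both lengths at least $N/3$, so that $|\gamma_1|^2+|\gamma_2|^2\leq\frac59N^2$. Say that $\gamma_1$ runs from $v$ to $u$ and $\gamma_2$ from $u$ to $w$. Write $\widehat\gamma=\alpha\beta$ and $\widehat\gamma_i=\alpha_i\beta_i$ as above. The loop $\widehat\gamma_1\widehat\gamma_2\widehat\gamma^{-1}$ has length at most $6N$ and is a cyclic permutation of
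\[
(\alpha^{-1}\alpha_1)\,(\beta_1\alpha_2)\,(\beta_2\beta^{-1}).
\]
These three paths are pinned at $p(v)$, $p(u)$ and $p(w)$ respectively. By \eqref{eq-replace}, the inductive hypothesis and Lemma~\ref{lem-triangle},
\begin{align*}
\Area(\gamma\widehat\gamma^{-1})
&\leq\Area(\gamma_1\widehat\gamma_1^{-1})+\Area(\gamma_2\widehat\gamma_2^{-1})+\Area(\widehat\gamma_1\widehat\gamma_2\widehat\gamma^{-1})\\
&\leq45C'N^2+36C'N^2=81C'N^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tnr}]
If $\gamma$ is a loop in $\Gamma_m$ based at $v$, the whole of $\widehat\gamma$ is pinned at $p(v)$. Proposition~\ref{prop-halving} and \eqref{eq-pinned} therefore give
\[
\Area(\gamma)\leq(81C'+9C)|\gamma|^2.
\]

To pass to loops in $\Gamma_{m+4}$, join each vertex $v\in\Gamma_{m+4}$ to a vertex $\bar v\in\Gamma_m$ by at most four merges. If $v$ and $w$ are adjacent, then $\bar v$ and $\bar w$ are at distance at most $9$ in $\Gamma_{m+4}$. There are finitely many orbits of such pairs, so their distance in $\Gamma_m$ is bounded by a constant $K$, independent of $\ell$. Increasing $\ell$ does not increase areas, so we may assume $\ell\geq K+9$. A loop of length $N$ in $\Gamma_{m+4}$ can then be pushed across at most $N$ discs to a loop of length at most $KN$ in $\Gamma_m$. By Theorem~\ref{thm-model}, the Dehn function of $T_{n,r}$ is at most quadratic.

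Finally, two nontrivial elements of $F_{n,r}$ with disjoint supports generate $\ZZ^2$, so $T_{n,r}$ is not hyperbolic. The Dehn function of a finitely presented group that is not hyperbolic is at least quadratic, by Gromov's gap theorem \cite{Bowditch}.
\end{proof}

\section{Final remarks}\label{sec-remarks}

In discussing general $r$, Migliorini notes the lack of a reference showing that $F_{n,r}$ is undistorted in $T_{n,r}$ \cite[Section 6]{Migliorini}. This fact follows from Proposition~\ref{prop-retraction}: two vertices of $\Gamma^0_m$ at distance $N$ in $\Gamma_m$ are at distance at most $N$ in $\Gamma^0_{m+1}$.

The construction of $\pi_x$ uses the cyclic order of the tiles, and does not apply as it stands to $V$. The Dehn function of $V$ is known to be at most sextic \cite{Lorrain}. In a related direction, Weis \cite{Weis} has used sublevel sets of Stein--Farley complexes to show that the homological filling functions of all the Higman--Thompson groups are polynomially bounded.

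\end{document}
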